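# A short proof of the Bañuelos–Kulczycki–Siudeja monotonicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bañuelos, Kulczycki and Siudeja proved that the diagonal of the transition density of the $d$-dimensional Bessel process, reflected at $1$, is strictly increasing for $d=3,4,\dots$, and that this fails for $d=2$. Their proof goes through a random walk approximation. We give a one-page proof of the monotonicity by applying the maximum principle to the derivative of the symmetrized kernel in the diagonal direction. We also give a short proof of the failure. Both arguments work for real $d\ge2$ and show that the exact threshold is $d=3$.

## 1. Introduction

Let $d\ge 2$ be real and put $a=(d-1)/2$. Let $R$ be the $d$-dimensional Bessel process on $(0,1]$, reflected at $1$. Its generator is
$$L=\tfrac12\partial_x^2+\frac ax\,\partial_x ,$$
with the Neumann condition at $1$. For integer $d$, it is the modulus of reflected Brownian motion in the unit ball of $\mathbb R^d$. Let $p(t,x,y)$ be its transition density with respect to Lebesgue measure $dy$. This is the kernel denoted $p_I^R$ in [BKS].

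**Theorem.**

**(a)** *If $d\ge3$, then $\frac{d}{dr}\,p(t,r,r)>0$ for all $t>0$ and $0<r\le1$. In particular,*
$$p(t,r_1,r_1)<p(t,r_2,r_2)\qquad\text{whenever } 0<r_1<r_2\le 1 .$$

**(b)** *If $2\le d<3$, then for every sufficiently small $t>0$ there are $0<r_1<r_2<1$ with $p(t,r_1,r_1)>p(t,r_2,r_2)$.*

### Previous results

For integer $d$, the strict monotonicity in (a) and the failure in (b) are the main theorem of Bañuelos, Kulczycki and Siudeja [BKS, Theorem 1.2]. There $d$ is the dimension of a ball, so the hypothesis "$d>2$" means $d\ge3$.

To my knowledge, theirs is the only proof in the literature. It constructs a reflected random walk in $\mathbb R^d$ and proves a discrete monotonicity by an injection of paths. It then proves convergence to reflected Brownian motion, using the submartingale problem and an occupation time estimate. Strictness comes from analyticity. The case $d=2$ uses two theorems of Carmona and Zheng [CZ] on Neumann heat kernels of convex domains, together with tabulated values of $I_0$.

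The theorem was motivated by the Laugesen–Morpurgo conjecture that the diagonal of the Neumann heat kernel of the ball is radially increasing. Pascu and Gageonea [PG] proved that conjecture by mirror coupling. It is a different statement: it holds also for $d=2$, and $p(t,r,r)$ involves off-diagonal values of the kernel of the ball, as formula (1) below shows.

### What is new

The main contribution is the proof. It works directly with the kernel and uses no discretization, limit theorem, analyticity or comparison of domains. Part (a) needs only basic properties of the heat kernel, the maximum principle, and the fact that continuous paths on a line cannot cross without meeting. Part (b) uses in addition the classical formula for the free Bessel density.

The proof also gives more than [BKS]. The derivative is strictly positive, non-integer dimensions are covered, and the threshold among real dimensions is shown to be $3$.

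Several ideas are borrowed. The operator $\partial_x+\partial_y$ used below is an infinitesimal form of the path shift in [BKS], and the monotonicity of our potential $V$ corresponds to their "nondecreasing loop property". They also observed that the failure comes from a bump of the free kernel at scale $\sqrt t$. The transformation that removes the drift is Liouville's. Applying the maximum principle to a derivative of a smoothed heat kernel is a classical way to prove monotonicity in the distance from a fixed pole; see [CY, ACMM].

## 2. Preliminaries

Write $p(t,x,y)=y^{2a}h(t,x,y)$ and $P_tg(x)=\int_0^1p(t,x,y)g(y)\,dy$. Let $Q=(0,\infty)\times(0,1)$. We use two standard properties of the kernel.

**(K1)** The function $h$ is smooth on $(0,\infty)\times[0,1]^2$, symmetric in $x,y$, and positive for $x,y>0$. It satisfies $h_t=L_xh$ and $h_x(t,1,y)=0$.

**(K2)** If $g\in C_c^\infty(0,1)$, then $(t,x)\mapsto P_tg(x)$ is smooth on $\overline Q$, with $P_0g=g$.

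For integer $d$ these are the usual properties of the Neumann heat kernel $p^N$ of the ball, since
$$h(t,x,y)=\int_{S^{d-1}}p^N(t,xe,y\theta)\,d\sigma(\theta),\tag{1}$$
where $e$ is any unit vector and $\sigma$ is surface measure. The Appendix verifies them for all real $d\ge2$. It is not needed for the theorem of [BKS].

We also use the weak and strong maximum principles [PW, Chapter 3]. Let $V\ge0$ be continuous on $(0,1)$, and let $u\in C^\infty(Q)$ satisfy $u_t-\frac12u_{xx}+Vu\ge0$.

**(M1)** If $u$ is continuous on $\overline Q$ and $u\ge0$ on $\partial Q$, then $u\ge0$ in $Q$.

**(M2)** If $u\ge0$ in $Q$ and $u(t_0,x_0)=0$ at some point of $Q$, then $u(t_0,x)=0$ for all $x\in(0,1)$.

The potential may be unbounded near $0$. Indeed, (M2) is local. For (M1), at a negative minimum of $u+\varepsilon t$ on $[0,T]\times[0,1]$ we would have $u_t\le-\varepsilon$, $u_{xx}\ge0$ and $Vu\le0$, which is impossible.

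The following observation is used in both parts of the theorem.

**Lemma.** *For each $t>0$, the function $y\mapsto h(t,1,y)$ is nondecreasing.*

*Proof.* Let $0<y<y'\le1$. Run two copies of $R$ from $y$ and $y'$, independently until they meet and together afterwards. The paths are continuous, so they stay ordered. Hence
$$\mathbb P_y(R_t>1-\varepsilon)\le \mathbb P_{y'}(R_t>1-\varepsilon).$$
Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $h(t,y,1)\le h(t,y',1)$. Now use the symmetry of $h$. ∎

## 3. Proof of (a)

Let $d\ge3$, so that $a\ge1$. Define
$$k(t,x,y)=(xy)^a\,h(t,x,y),\qquad w=k_x+k_y .$$
Since $a\ge1$, the function $w$ is continuous on $(0,\infty)\times[0,1]^2$. Since $p(t,r,r)=k(t,r,r)$, we have
$$\frac{d}{dr}\,p(t,r,r)=w(t,r,r).$$
We show that $w>0$ for all $t>0$ and $x,y\in(0,1]$.

**The equation.** Put
$$\mathcal H=\partial_t-\tfrac12\partial_x^2+V(x),\qquad V(x)=\frac{a(a-1)}{2x^2}.$$
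Because $a\ge1$, we have $V\ge0$ and $V'\le0$. The identity $\frac12(x^ah)_{xx}=x^a(L_xh+Vh)$ and (K1) give $\mathcal Hk=0$. Applying $\partial_x+\partial_y$ to this equation gives
$$\mathcal Hw=-V'(x)\,k\ \ge\ 0.\tag{2}$$

**The boundary values.** Fix $y\in(0,1]$. The function $k$ is nonnegative and vanishes identically at $x=0$, so
$$w(t,0,y)=k_x(t,0,y)\ \ge\ 0.\tag{3}$$
At $x=1$ we have $h_x=0$ and $h>0$ by (K1), and $h_y\ge0$ by the Lemma. Therefore
$$w(t,1,y)=a\,(y^a+y^{a-1})\,h(t,1,y)+y^a\,h_y(t,1,y)\ >\ 0.\tag{4}$$

**The initial value.** At time $0$ the kernel $k$ is $\delta(x-y)$, which $\partial_x+\partial_y$ annihilates. To make this precise, for $f\in C_c^\infty(0,1)$ put
$$T_tf(x)=\int_0^1k(t,x,y)f(y)\,dy=x^a\,P_t(y^{-a}f)(x).$$
By (K2) and $a\ge1$, this function is $C^1$ on $\overline Q$, and $T_0f=f$. Integration by parts in $y$ gives
$$W(t,x):=\int_0^1w(t,x,y)f(y)\,dy=\partial_xT_tf(x)-T_t(f')(x).$$
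So $W$ extends continuously to $\overline Q$, with
$$W(0,\cdot)=f'-f'=0.\tag{5}$$

**Conclusion.** Take $f\ge0$. Then $\mathcal HW\ge0$ in $Q$ by (2), and $W\ge0$ on $\partial Q$ by (3)–(5). By (M1), $W\ge0$. Since $f\ge0$ is arbitrary and $w$ is continuous, $w\ge0$.

Suppose that $w(t,x,y)=0$ for some $t>0$, $x\in(0,1)$ and $y\in(0,1]$. By (2) and (M2), $w(t,\cdot,y)$ vanishes on $(0,1)$, and hence at $1$ by continuity. This contradicts (4). The case $x=1$ is (4) itself. Thus $w>0$ for all $x,y\in(0,1]$. ∎

## 4. Proof of (b)

Let $2\le d<3$ and $\nu=d/2-1$. The transition density of the unreflected Bessel process [RY, Chapter XI, §1] can be written as
$$q(t,x,y)=\Big(\frac yx\Big)^{a}\,\frac{e^{-(x-y)^2/(2t)}}{\sqrt{2\pi t}}\;\Psi\Big(\frac{xy}{t}\Big),\qquad \Psi(z)=\sqrt{2\pi z}\,e^{-z}I_\nu(z).\tag{6}$$
We have $\Psi(0+)=0$, and the standard expansion of $I_\nu$ [W, §7.23] gives
$$\Psi(z)=1+\frac{(d-1)(3-d)}{8z}+O(z^{-2})\qquad(z\to\infty).$$
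So $\Psi$ is bounded and tends to $1$ from above. We can therefore fix $0<z_1<z_2$ with $\Psi(z_1)>\Psi(z_2)$.

We claim that there is a constant $C$ such that
$$|p(t,x,y)-q(t,x,y)|\le C\qquad\text{for all } t>0 \text{ and } x,y\in(0,\tfrac12].\tag{7}$$

First consider the processes started at $1$, and let $y\le\frac12$. By the Lemma, $p(s,1,\cdot)$ is a nondecreasing probability density on $(0,1]$, so $p(s,1,y)\le2$. By (6),
$$q(s,1,y)\le(2\pi s)^{-1/2}e^{-1/(8s)}\sup\Psi .$$
Thus $p(s,1,y)$ and $q(s,1,y)$ both lie in a fixed interval $[0,C]$ for all $s>0$ and $y\le\frac12$.

Now start both processes at $x\le\frac12$. They agree until the first time $\tau$ at which they hit $1$. For a Borel set $A\subset(0,\frac12]$, the strong Markov property gives
$$\int_A(p-q)(t,x,y)\,dy=\mathbb E_x\Big[\mathbf 1_{\{\tau<t\}}\int_A(p-q)(t-\tau,1,y)\,dy\Big].$$
The right side is at most $C|A|$ in absolute value. Since $p$ and $q$ are continuous, (7) follows.

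Finally, put $r_i=\sqrt{z_it}$ for $i=1,2$. For small $t$ we have $0<r_1<r_2\le\frac12$, and (6) and (7) give
$$\sqrt{2\pi t}\;p(t,r_i,r_i)=\Psi(z_i)+O(\sqrt t\,).$$
Hence $p(t,r_1,r_1)>p(t,r_2,r_2)$ for all sufficiently small $t$. ∎

## Appendix. Properties (K1) and (K2) in non-integer dimensions

Let $d\ge2$ and $\nu=d/2-1$. Put $j_0=0$, and let $j_1<j_2<\cdots$ be the positive zeros of $J_{\nu+1}$. The Dini system
$$\phi_0=\sqrt d,\qquad \phi_n(x)=\frac{\sqrt2\,x^{-\nu}J_\nu(j_nx)}{J_\nu(j_n)}\quad(n\ge1)$$
is an orthonormal basis of $L^2((0,1),x^{2a}dx)$ [W, Chapter XVIII]. It satisfies $L\phi_n=-\frac12j_n^2\phi_n$ and $\phi_n'(1)=0$.

The usual Bessel asymptotics give $j_n\sim\pi n$ and $J_\nu(j_n)^2\sim2/(\pi j_n)$. By Poisson's integral [W, §3.3], each derivative of $z^{-\nu}J_\nu(z)$ is bounded on $[0,\infty)$. So each derivative of $\phi_n$ is bounded on $[0,1]$ by a constant times a power of $n$. Consequently
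$$\tilde h(t,x,y)=\sum_{n\ge0}e^{-j_n^2t/2}\phi_n(x)\phi_n(y)$$
is smooth and symmetric on $(0,\infty)\times[0,1]^2$. It satisfies the equation and the boundary condition in (K1).

Let $g\in C_c^\infty(0,1)$. For $n\ge1$ and every $m$, integration by parts gives
$$\langle g,\phi_n\rangle=(-2/j_n^2)^m\langle L^mg,\phi_n\rangle=O(n^{-2m}).$$
Hence $u(t,x)=\sum_n e^{-j_n^2t/2}\langle g,\phi_n\rangle\phi_n(x)$ is smooth on $\overline Q$. It satisfies $u_t=Lu$, $u_x(t,1)=0$ and $u(0,\cdot)=g$. By Itô's formula, $u(t-s,R_s)$ is a martingale for $0\le s\le t$, so $u(t,x)=P_tg(x)$. This proves (K2) and shows that $h=\tilde h$.

It remains to check positivity. We have $h\ge0$ because $p$ is a density, and $h(t,y,y)\ge\phi_0^2>0$ by the series. Fix $y\in(0,1]$. The function $k=(xy)^ah$ satisfies $k_t-\frac12k_{xx}+\max(V,0)\,k\ge0$, with $V=a(a-1)/(2x^2)$. By (M2), $h(t,x,y)>0$ for all $x\in(0,1)$. Symmetry and $h(t,1,1)>0$ cover the case $x=1$.
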